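\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\head}[1]{\par\bigskip\bigskip\noindent{\bf\boldmath #1}\par\nobreak\bigskip}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \sl}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1.}\ }

\begin{document}

\begin{center}
\large\bf\boldmath
A DIRECT PROOF OF THE $K_t$--FUNCTIONAL ESTIMATE\\[4pt]
FOR THE COUPLE
$L^\infty(d\mu;L^1(d\nu))$, $L^\infty(d\nu;L^1(d\mu))$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{\S 0. Introduction}

\noindent
The real interpolation method (see [BL]) is built on the quantity
\[
K_t(f)=K_t(f;A_0,A_1)=\inf\bigl\{\|g\|_{A_0}+t\,\|h\|_{A_1}\ \big|\ f=g+h\bigr\},
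\qquad t>0,
\]
attached to a compatible couple $(A_0,A_1)$ and an element $f$ of $A_0+A_1$.
This note concerns the couple of Bochner spaces
\[
A_0=L^\infty(d\mu;L^1(d\nu)),\qquad A_1=L^\infty(d\nu;L^1(d\mu))
\tag{0.1}
\]
over two measure spaces $(M,\mu)$ and $(N,\nu)$. The first norm controls the
integrals of $|f|$ along the rows $\{x\}\times N$, the second those along the
columns $M\times\{y\}$. Measures are always semifinite, that is, the measure of
a set is the supremum of the measures of its subsets of finite measure. (Without
this the theorems below are false, see Remark 3.2.) Write $\vee$ for the maximum
and put
\[
\tn{f}_t=\sup_{E,F}\ \bigl(\mu(E)\vee t^{-1}\nu(F)\bigr)^{-1}
\int_{E\times F}|f|\,d\mu\,d\nu ,
\]
with $E\subset M$ and $F\subset N$ of finite positive measure. We give a short
constructive proof of the following theorem of He\ss\ and Pisier [HP].

\begin{claim}{Theorem 0.1}
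For the couple (0.1), every $f\in A_0+A_1$ and every $t>0$ satisfy
\[
\tfrac12\,K_t(f)\le\tn{f}_t\le K_t(f).
\]
\end{claim}

After a change of one threshold, the same argument applies to
\[
A_0=L^{p_0,\infty}(d\mu;L^q(d\nu)),\qquad A_1=L^{p_1,\infty}(d\nu;L^q(d\mu)),
\tag{0.2}
\]
where $1\le q<p_0,p_1\le\infty$. With $p=(p_0,p_1)$ and $\alpha_j=1/q-1/p_j$, let
\[
\tn{f}_{p,q,t}=\sup_{E,F}\
\bigl(\mu(E)^{\alpha_0}\vee t^{-1}\nu(F)^{\alpha_1}\bigr)^{-1}
\Bigl(\int_{E\times F}|f|^q\,d\mu\,d\nu\Bigr)^{1/q}.
\]

\begin{claim}{Theorem 0.2}
For the couple (0.2), every $f\in A_0+A_1$ and every $t>0$ satisfy
\[
C\,\tn{f}_{p,q,t}\le K_t(f)\le 2\,\tn{f}_{p,q,t},
\qquad C=\min_{j=0,1}\,(1-q/p_j)^{1/q}.
\]
\end{claim}

\noindent
For $p_0=p_1$ this is the general result of [HP] (Theorem 3.1 and Corollary 3.2
there), with the same constants. The equivalence for unequal exponents is due to
Pisier [P].

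The prototype of these results is a lemma of Varopoulos [V] on square matrices.
The proof in [HP] treats finite spaces by induction on the number of rows, and
reaches general spaces by approximation and compactness. The simplest earlier
proof known to us is the dual one in [P]. It integrates $|f|$ against functions
$\min(\varphi(x),\psi(y))$, and relies on the fact that such tests determine the
norm of $A_0+A_1$. The decomposition of $f$ is thus supplied by the Hahn--Banach
theorem and weak$^*$ compactness.

Here the decomposition is written down. Suppose $\tn{f}_1\le c<1$. By Chebyshev's
inequality, the rows whose integral over a set $F$ exceeds $1$ have measure at
most $c\,\nu(F)$. Applied to level sets, this gives two monotone maps that shrink
integrals by the factor $c$. Iterating them produces functions $u$ on $M$ and $v$
on $N$, and we cut $f$ along the set $\{u(x)\le v(y)\}$. The only tools are
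Tonelli's theorem and monotone convergence; there is no discretization, duality
or compactness. The two pieces have disjoint supports, which [HP] states for
finite spaces and the dual proof does not provide. The dual proof keeps one
advantage: it gives $K_t(f)\le2\tn{f}_t$ even when $\vee$ is replaced by $+$ in
the definition of $\tn{f}_t$, and we do not claim this.

Two of the ideas are borrowed. Discarding light rows and columns goes back to [V]
and [HP], and discarding all of them at once, with geometric decay of what
remains, is the peeling of sparse graphs used by Barenboim and Elkin [BE] (see
Remark 1.2). Building weights by monotone iteration from a positive function is
Gagliardo's method for the converse of Schur's test [G], familiar also as the
Rubio de Francia algorithm. What we add is the map to which this iteration is
applied.

Theorem 0.1 is proved in \S 1 and Theorem 0.2 in \S 2, for $\sigma$--finite
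measures. In \S 3 we remove that restriction.

\head{\S 1. The $K_t$--functional for the couple
$L^\infty(d\mu;L^1(d\nu))$, $L^\infty(d\nu;L^1(d\mu))$}

\noindent
In this section and the next, $\mu$ and $\nu$ are $\sigma$--finite, and all sets
and functions are measurable. As usual, elements of the Bochner spaces are
identified with jointly measurable functions on $M\times N$ (see \S 3).

If $f=g+h$, then
\[
\int_{E\times F}|f|\,d\mu\,d\nu\le\mu(E)\|g\|_{A_0}+\nu(F)\|h\|_{A_1}
\le\bigl(\mu(E)\vee t^{-1}\nu(F)\bigr)\bigl(\|g\|_{A_0}+t\|h\|_{A_1}\bigr).
\]
So $\tn{f}_t\le K_t(f)$. The other half of Theorem 0.1 follows by homogeneity
from the next statement.

\begin{claim}{Proposition 1.1}
If $\tn{f}_t<1$, there are functions $u$ on $M$ and $v$ on $N$ such that the sets
$A=\{(x,y)\mid u(x)\le v(y)\}$ and $B=\{(x,y)\mid u(x)>v(y)\}$ satisfy
\[
\|1_Af\|_{A_0}\le1,\qquad \|1_Bf\|_{A_1}\le 1/t .
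\]
In particular $K_t(f)\le2$.
\end{claim}

\pf Replacing $\nu$ by $\nu/t$ and $f$ by $t|f|$, we may assume that $t=1$ and
$f\ge0$. Fix $c$ with $\tn{f}_1<c<1$. For $F\subset N$ let
\[
F'=\Bigl\{x\in M\ \Big|\ \int_Ff(x,y)\,d\nu(y)>1\Bigr\}.
\]
If $F$ and $E\subset F'$ have finite measure, then
\[
\mu(E)\le\int_{E\times F}f\,d\mu\,d\nu\le c\,\bigl(\mu(E)\vee\nu(F)\bigr),
\]
and since $c<1$ this forces $\mu(E)\le c\,\nu(F)$. Hence
\[
\mu(F')\le c\,\nu(F).
\tag{1.1}
\]

Let $v:N\to[0,\infty]$. For fixed $x$, the integral of $f(x,\cdot)$ over
$\{v>s\}$ is a nonincreasing, right continuous function of $s\ge0$. So the $s$
for which it exceeds $1$ form an interval $[0,Tv(x))$. In other words,
\[
\{Tv>s\}=\{v>s\}'\qquad(s\ge0).
\tag{1.2}
\]
Thus $Tv$ is measurable and increases with $v$, and integrating (1.1) over $s$
gives $\int Tv\,d\mu\le c\int v\,d\nu$. Exchanging $M$ and $N$ we get a map $S$
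with $\int Su\,d\nu\le c\int u\,d\mu$.

Choose $\rho>1$ with $\rho c<1$ and strictly positive integrable functions $u_0$
on $M$ and $v_0$ on $N$. Put
\[
u_{n+1}=u_0+\rho\,Tv_n,\qquad v_{n+1}=v_0+\rho\,Su_n .
\]
Both sequences increase, and $I_n=\int u_n\,d\mu+\int v_n\,d\nu$ satisfies
$I_{n+1}\le I_0+\rho c\,I_n$, so that $I_n\le I_0/(1-\rho c)$. The limits $u$ and
$v$ are therefore integrable, hence finite almost everywhere.

Let $u(x)<\infty$. Since $Tv_n(x)\le u(x)/\rho$, (1.2) says that the integral of
$f(x,\cdot)$ over $\{v_n>u(x)/\rho\}$ is at most $1$. Letting $n\to\infty$,
\[
\int_{\{v>u(x)/\rho\}}f(x,y)\,d\nu(y)\le1 .
\tag{1.3}
\]
As $u(x)>0$, the domain of integration contains $\{v\ge u(x)\}$, which is the
section of $A$ at $x$. Hence $\|1_Af\|_{A_0}\le1$. The section of $B$ at $y$ lies
in $\{u>v(y)/\rho\}$, so the same argument gives $\|1_Bf\|_{A_1}\le1$.\eop

\rem{1.2} For finite measures one can stop at (1.1). Define $E'\subset N$ for
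$E\subset M$ symmetrically, and let
\[
E_0=M,\quad F_0=N,\qquad E_{k+1}=F_k',\quad F_{k+1}=E_k'.
\]
By (1.1) these sets decrease to null sets, and
$A=\bigcup_k(E_k\setminus E_{k+1})\times F_k$ and its complement have the required
bounds. This is the peeling of [BE]. For infinite measures it may never start. If
$M,N$ are the two vertex classes of the $3$--regular tree and $f$ is $2/5$ times
the adjacency matrix, then $\tn{f}_1\le4/5$, but $E_k=M$ for all $k$. The
functions $u_0,v_0$ overcome this, because their level sets have finite measure.

\head{\S 2. The $K_t$--functional for the couple
$L^{p_0,\infty}(d\mu;L^q(d\nu))$, $L^{p_1,\infty}(d\nu;L^q(d\mu))$}

\noindent
Now $(A_0,A_1)$ is the couple (0.2). As in [HP], the space $L^{r,\infty}(d\mu)$
carries the quasi--norm $\sup_{s>0}s\,\mu\{|G|>s\}^{1/r}$, and
$L^{\infty,\infty}=L^\infty$.

For $g\in A_0$, the nonincreasing rearrangement of $x\mapsto\|g(x,\cdot)\|_q$ is at
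most $\|g\|_{A_0}s^{-1/p_0}$. Integrating its $q$-th power over $0<s<\mu(E)$ we find
\[
\|1_{E\times F}\,g\|_q\le(1-q/p_0)^{-1/q}\,\mu(E)^{\alpha_0}\|g\|_{A_0}.
\]
Together with the analogous bound for $h\in A_1$ and Minkowski's inequality, this
gives $C\tn{f}_{p,q,t}\le K_t(f)$. The upper estimate in Theorem 0.2 again comes
from a splitting.

\begin{claim}{Proposition 2.1}
If $\tn{f}_{p,q,t}<1$, the conclusion of Proposition 1.1 holds for the couple (0.2).
\end{claim}

\pf Replacing $f,p_j,t$ by $|f|^q,p_j/q,t^q$, we may assume that $q=1$ and
$f\ge0$. Let $a,b\in[1,\infty)$ be the exponents conjugate to $p_0,p_1$. Replacing
$\nu$ by $t^{-b}\nu$ and $f$ by $t^bf$ preserves the row integrals and multiplies
the $A_1$--norms by $t$, so we may also assume $t=1$. Then, for some $0<c<1$,
\[
\int_{E\times F}f\,d\mu\,d\nu\le c\,\bigl(\mu(E)^{1/a}\vee\nu(F)^{1/b}\bigr).
\tag{2.1}
\]
Define $T$ as before, but with threshold $s^{a-1}$ (where $0^0=1$):
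\[
\{Tv>s\}=\Bigl\{x\ \Big|\ \int_{\{v>s\}}f(x,y)\,d\nu(y)>s^{a-1}\Bigr\}
\qquad(s\ge0).
\]
This is legitimate because $s^{a-1}$ is continuous and nondecreasing. Define $S$
with threshold $s^{b-1}$. In place of (1.1) we have, for each $s>0$,
\[
\nu\{v>s\}\le s^{-b}\quad\Longrightarrow\quad\mu\{Tv>s\}\le c\,s^{-a},
\tag{2.2}
\]
and symmetrically for $S$. Indeed, let $E\subset\{Tv>s\}$ have finite measure and
put $m=s^a\mu(E)$. By (2.1) with $F=\{v>s\}$,
\[
m\le s\int_{E\times F}f\,d\mu\,d\nu\le c\,(m^{1/a}\vee1)\le c\,(m\vee1),
\]
whence $m\le c$.

Choose $\rho>1$ with $\delta=1-c\rho^{a\vee b}>0$, and strictly positive $u_0,v_0$
with $\int u_0^a\,d\mu\le\delta$ and $\int v_0^b\,d\nu\le\delta$. The sequences
\[
u_{n+1}=u_0\vee\rho\,Tv_n,\qquad v_{n+1}=v_0\vee\rho\,Su_n
\]
increase, and
\[
\mu\{u_n>s\}\le s^{-a},\qquad\nu\{v_n>s\}\le s^{-b}\qquad(s>0).
\tag{2.3}
\]
For $n=0$ this is Chebyshev's inequality. If it holds for $n$, then (2.2) gives
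$\mu\{u_{n+1}>s\}\le\delta s^{-a}+c\,(s/\rho)^{-a}\le s^{-a}$, and likewise for
$v_{n+1}$. The limits $u,v$ also satisfy (2.3), so they are finite almost
everywhere. Exactly as for (1.3) we obtain, when $u(x)<\infty$,
\[
\int_{\{v>u(x)/\rho\}}f(x,y)\,d\nu(y)\le u(x)^{a-1}.
\tag{2.4}
\]
So the row integrals of $1_Af$ are dominated by $u^{a-1}$. This function equals
$1$ if $p_0=\infty$. Otherwise $(a-1)p_0=a$, and (2.3) puts it in the unit ball of
$L^{p_0,\infty}(d\mu)$. In the same way the column integrals of $1_Bf$ are
dominated by $v^{b-1}$, which is in the unit ball of $L^{p_1,\infty}(d\nu)$.\eop

\head{\S 3. General measure spaces}

\noindent
We recall the standard description of Bochner measurability for $q<\infty$. A
Bochner measurable function $M\to L^q(d\nu)$ has essentially separable range, and
is represented by a jointly measurable function that vanishes outside
$M\times N_0$ for some $\sigma$--finite $N_0\subset N$. Conversely, such a function
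with almost all rows in $L^q(d\nu)$ is Bochner measurable, since it involves only
a countably generated $\sigma$--algebra on $N_0$. Functions on $M\times N$ are
identified when they agree almost everywhere on each rectangle with sides of
finite measure.

\begin{claim}{Theorem 3.1}
Propositions 1.1 and 2.1 hold for all semifinite measure spaces and all
$f\in A_0+A_1$. Hence so do Theorems 0.1 and 0.2.
\end{claim}

\pf By the above, $f$ vanishes outside $(M_0\times N)\cup(M\times N_0)$ for some
$\sigma$--finite sets $M_0,N_0$. Run the same iterations with $u_0,v_0$ strictly
positive on $M_0,N_0$ and zero elsewhere. The lower estimates, (1.1) and (2.2) use
only rectangles of finite measure and semifiniteness. By the bound on $I_n$, or by
(2.3), all the functions $u_n,v_n,u,v$ have $\sigma$--finite support, so the
integrals defining $T$ and $S$ remain measurable. Thus (1.3), (2.4) and their
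counterparts for columns hold as before.

Strict positivity was used only for the rows of $A$, so it remains to consider $x$
with $u(x)=0$. Then $x\notin M_0$, so $f(x,\cdot)$ vanishes outside
$N_0\subset\{v>0\}$, and (1.3) or (2.4) bounds the integral over the whole row.
Finally, $1_Af$ vanishes outside $M\times\{v>0\}$ and $1_Bf$ vanishes outside
$\{u>0\}\times N$, so both pieces are Bochner measurable.\eop

\rem{3.2} Semifiniteness cannot be dropped. Let $M=\{1,2\}$ with masses $1$ and
$\infty$, let $N$ be a point of mass $1$, and let $f=1_{\{2\}\times N}$. For the
couple (0.1) we have $\tn{f}_t=0$ and $K_t(f)=1$.

\rem{3.3} On uncountable discrete spaces one may prefer to admit all matrices of
finite norm, with no separability condition. Both propositions persist, for an
arbitrary partition $A\cup B$ of $M\times N$, by the argument of [HP, Theorem 2.7].
Split each finite submatrix and take a cluster point of the functions $1_A$ in
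$\{0,1\}^{M\times N}$. The bounds survive because the norm of a matrix is the
supremum of the norms of its finite submatrices.

\head{\S 4. References}

\begin{itemize}
\item[{[BE]}] L. Barenboim and M. Elkin. Sublogarithmic distributed MIS algorithm
for sparse graphs using Nash-Williams decomposition. Distributed Computing
{\bf 22} (2010). 363--379.

\item[{[BL]}] J. Bergh and J. L\"ofstr\"om. {\sl Interpolation Spaces: An
Introduction}. Springer--Verlag. 1976.

\item[{[G]}] E. Gagliardo. On integral transformations with positive kernel.
Proc. Amer. Math. Soc. {\bf 16} (1965). 429--434.

\item[{[HP]}] A. He\ss\ and G. Pisier. The $K_t$--functional for the interpolation
couple $L^\infty(d\mu;L^1(d\nu))$, $L^\infty(d\nu;L^1(d\mu))$.
arXiv:math/9306209 (1993).

\item[{[P]}] G. Pisier. Real interpolation and transposition of certain function
spaces. arXiv:1109.1006 (2011).

\item[{[V]}] N. Varopoulos. On an inequality of von Neumann and an application of
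the metric theory of tensor products to operators theory. J. Funct. Anal.
{\bf 16} (1974). 83--100.
\end{itemize}

\end{document}
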